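# Vertex enumeration and diameter of convex polyhedra of bounded branch-width

Claude

*Autonomous unpublished manuscript*

## Abstract

Reimers and Stougie showed that the vertices of a polytope $P=\{x: Ax=b,\ x\ge 0\}$ can be listed in total polynomial time if the column matroid of $A$ has bounded branch-width. They asked whether this remains true for unbounded polyhedra, and whether bounded branch-width implies polynomial diameter.

We answer the first question and locate the threshold for hardness. Deciding whether a list of vertices is incomplete is NP-complete at branch-width three, even if all coefficients are $0$ or $\pm1$. At branch-width two all vertices can be listed in total quasi-polynomial time.

On the second question we obtain a partial result. For every fixed branch-width, a $d$-dimensional polyhedron with $n$ variables has diameter $n^{O(1+\log d/\log\log n)}$. For large $d$ this improves the exponent of the Kalai–Kleitman bound by a factor of order $\log\log n$. The bound is polynomial if $d$ is polylogarithmic in $n$.

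## 1 Introduction

An enumeration algorithm runs in *total polynomial time* if its running time is polynomial in the combined size of input and output. For the vertices of non-degenerate polyhedra such algorithms were given by Dyer [7] and by Avis and Fukuda [2]. For arbitrary polyhedra none exists unless P = NP, as shown by Khachiyan et al. [11], and this persists if all vertices are 0/1-vectors, Boros et al. [5]. In the analysis of metabolic networks the unbounded case appears as the task of listing the elementary modes that use a prescribed reaction, Acuña et al. [1].

Reimers and Stougie [17] introduced branch-width as a parameter for vertex enumeration and gave a total polynomial time algorithm for polytopes of bounded branch-width. Their algorithm is correct for unbounded polyhedra too, but their bound on its running time needs boundedness. They also proved that it is NP-hard, at branch-width three, to decide whether some vertex has a given variable in its support. This does not obstruct enumeration, since a polyhedron may have exponentially many other vertices, and they left the unbounded case open.

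We show that boundedness cannot be dropped. Our polyhedra have branch-width three and a short list of evident vertices. They have a further vertex exactly if a given instance of SUBSET SUM is solvable. The encoding of such an instance by complementarity, or by maximizing a sum of absolute values, is classical, see Mangasarian and Shiau [13] and Chung [6]. As in [11], every violated complementarity condition is made to contain the support of an evident vertex.

We then show that three is the least width at which the problem is NP-hard, unless NP has quasi-polynomial time algorithms. At width two the sides of a separation communicate through a plane, and the circular order of directions in that plane permits a recursive search.

Reimers and Stougie also asked whether bounded branch-width gives a polynomial bound on the diameter. For general $d$-dimensional polyhedra with $n$ facets the known bounds are $2^{O(d)}n$, Larman [12] and Barnette [3], and $n^{O(\log d)}$, Kalai and Kleitman [9] and Todd [19]. A single 2-sum of polyhedra was studied by Borgwardt et al. [4]. A polynomial bound is known for the circuit diameter, Natura [14], but circuit walks need not follow edges. We combine a parametric form of Larman's argument with the branch decomposition and obtain the bound $n^{O(1+\log d/\log\log n)}$.

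This falls short of a polynomial bound. Our results also do not decide the complexity of vertex enumeration for general polytopes.

Section 2 fixes the terminology. Section 3 proves hardness at branch-width three, and Section 4 gives the algorithm for branch-width two. The diameter is treated in Section 5. Section 6 lists the remaining questions.

## 2 Preliminaries

We consider polyhedra
$$P=\{x\in\mathbb R^{\mathcal N}: Ax=b,\ x\ge 0\},$$
where $\mathcal N$ is the set of columns of $A$ and $n=|\mathcal N|$. In the algorithmic statements all data are rational. For $K\subseteq\mathcal N$ we write $A_K$ and $x_K$ for the restrictions to $K$, $\langle A_K\rangle$ for the span of these columns, and $\operatorname{null}(K)=|K|-\operatorname{rank}(A_K)$. The set $K$ is *independent* if $\operatorname{null}(K)=0$. Logarithms have base 2.

We use the following standard facts, see Schrijver [18].

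**Observation 1.** A point of $P$ is a vertex if and only if its support is independent, and also if and only if its support is minimal among the points of $P$. A vertex is determined by its support. Two distinct vertices are adjacent if and only if the union of their supports has nullity one. The vertices and bounded edges of $P$ form a connected graph.

We call the extreme rays of the cone $\{x\ge0: Ax=0\}$ its *modes*, and identify positive multiples. A non-zero point of the cone is a mode if and only if its support has nullity one. Every proper subset of that support is independent. For $e\in\mathcal N$, an *$e$-mode* is a mode with $x_e>0$.

The *connectivity function* of $A$ is
$$\lambda(K)=\dim\big(\langle A_K\rangle\cap\langle A_{\mathcal N\setminus K}\rangle\big).$$
The intersection consists of the vectors $A_Kx_K$ with $x\in\ker A$. Hence
$$\lambda(K)=\dim\{A_Kx_K: x\in\ker A\}=\dim\{x_K:x\in\ker A\}-\operatorname{null}(K).\tag{1}$$
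This is the correspondence between separations and $k$-modules in [17].

**Definition 1 (branch-width).** A *branch decomposition* of $A$ is a tree whose inner nodes have degree three and whose leaves are the elements of $\mathcal N$. Each edge separates the leaves into a set $K$ and its complement. The *width* of the decomposition is the largest value of $\lambda(K)$ over all edges. The *branch-width* of $A$ is the smallest width of a branch decomposition.

This is the normalization of [17]. For fixed $k$, a decomposition of width at most $k$ can be found in polynomial time if one exists, Oum and Seymour [15]. Deleting or contracting columns does not increase the connectivity function, Oxley [16].

Finally, we need Larman's bound. See Eisenbrand et al. [8] for a proof that does not assume boundedness.

**Theorem 1 (Larman [12]).** *The graph of a pointed polyhedron of dimension at most $D$ with at most $m$ facets has diameter at most $2^Dm$.*

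## 3 Vertex Enumeration at Branch-width Three

We study the following decision problem.

> ANOTHER VERTEX
> *Instance:* A polyhedron $P=\{x:Ax=b,\ x\ge0\}$ and a list of vertices of $P$.
> *Question:* Does $P$ have a vertex that is not in the list?

The reduction is from the following NP-complete problem, Karp [10].

> SUBSET SUM
> *Instance:* Positive integers $a_1,\dots,a_s$ and $\beta$.
> *Question:* Is there a set $S\subseteq\{1,\dots,s\}$ with $\sum_{i\in S}a_i=\beta$?

Let $M=\max_i a_i$. We use a non-negative variable $z$ and, for each $i$, a *block* of four non-negative variables $p_i,q_i,x_i,y_i$. The polyhedron $P$ is defined by
$$p_i+q_i-z=0\qquad(i=1,\dots,s),\tag{2}$$
$$x_i-y_i-p_i+q_i=0\qquad(i=1,\dots,s),\tag{3}$$
$$\sum_i a_ip_i-\beta z=0,\tag{4}$$
$$M\sum_i(x_i+y_i)-(Ms-1)z=1.\tag{5}$$

Let $w^i$ be the point with $x_i=y_i=1/(2M)$ and all other variables zero. It lies in $P$. The columns of $x_i$ and $y_i$ are independent, so $w^i$ is a vertex.

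**Proposition 1.** *$P$ has a vertex other than $w^1,\dots,w^s$ if and only if the instance of SUBSET SUM is solvable.*

*Proof.* Let $S$ be a solution. Put $z=1$, put $p_i=x_i=1$ for $i\in S$ and $q_i=y_i=1$ for $i\notin S$, and set the remaining variables to zero. This point satisfies (2)–(5). Its support contains the support of a vertex, and it contains none of the sets $\{x_i,y_i\}$. That vertex therefore differs from all $w^i$.

Conversely, consider a vertex different from all $w^i$. By Observation 1 its support contains no set $\{x_i,y_i\}$. Put $m_i=\min(p_i,q_i)$. By (2) and (3),
$$x_i+y_i=|x_i-y_i|=|p_i-q_i|=z-2m_i.$$
Substituting in (5) gives
$$z=1+2M\sum_i m_i.\tag{6}$$
Let $S=\{i:p_i>q_i\}$. Then $p_i=z-m_i$ for $i\in S$, and $p_i=m_i$ otherwise. From (4) and (6) we obtain
$$z\,\Big|\sum_{i\in S}a_i-\beta\Big|\le\sum_i a_im_i\le M\sum_i m_i<\frac z2 .$$
Since $z>0$ and the data are integers, $S$ is a solution. ∎

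**Proposition 2.** *The coefficient matrix $A$ of (2)–(5) has branch-width at most three. So does the matrix $(A\mid -b)$.*

*Proof.* Attach the blocks one after another to a path, with $z$ at one end, and split every block into two pairs. For $(A\mid -b)$, attach the additional column next to $z$. Every edge of this tree cuts off either a set of at most two columns or a union $K$ of blocks. In the first case the connectivity is at most two.

In the second case, let $v$ be in the kernel of the matrix and consider $A_Kv_K$. It vanishes in all rows (3), and in the rows (2) of blocks outside $K$. In the rows (2) of blocks inside $K$ it has the common value $v_z$. Only its entries in rows (4) and (5) remain. These vectors thus lie in a space of dimension three, and (1) gives $\lambda(K)\le3$. ∎

Large coefficients can be removed without changing the width.

**Lemma 1.** *Let $A$ be an integer matrix of branch-width at most $k$, where $k\ge1$. In polynomial time one can replace the system $Ax=b,\ x\ge0$ by a system that defines a linearly isomorphic polyhedron and whose matrix has entries in $\{0,\pm1\}$ and branch-width at most $k$. The right-hand side is $b$ padded with zeros.*

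*Proof.* For every variable $v=v_0$, introduce non-negative variables $v_0',v_1,v_1',v_2,\dots$ with
$$v_l'-v_l=0,\qquad v_{l+1}-v_l-v_l'=0,$$
up to the bit length of $A$. Then $v_l=2^lv$. A term $cv$ in an original equation can now be replaced by a signed sum of distinct variables $v_l$.

Call $v$ and its new multiples a *class*. The new kernel arises from the old one by repeating coordinates with positive factors. By the last expression in (1), a union of classes has the same connectivity as the corresponding set of old variables. A subset of a single class has connectivity at most one. It remains to replace each leaf of the decomposition by a binary tree on its class. ∎

We can now state the main theorem.

**Theorem 2.** *ANOTHER VERTEX is NP-complete, even if $A$ has entries in $\{0,\pm1\}$, $b$ is a unit vector, and a branch decomposition of width at most three is given. Unless P = NP, the vertices of such polyhedra cannot be enumerated in total polynomial time.*

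*Proof.* A further vertex is a certificate of polynomial size, so the problem is in NP. Hardness follows from Propositions 1 and 2 and Lemma 1.

Suppose an algorithm enumerates the vertices in total polynomial time. Run it on the constructed polyhedron for the time allowed when the output is $w^1,\dots,w^s$. It halts with this output exactly if the instance of SUBSET SUM is unsolvable. This decides SUBSET SUM in polynomial time. ∎

Let $e$ be the last column of $(A\mid -b)$. The $e$-modes of this matrix are the vertices of $P$. The second statement of Proposition 2 therefore gives the following consequence for metabolic networks.

**Corollary 1.** *Unless P = NP, the elementary modes through a given reaction cannot be enumerated in total polynomial time, even for stoichiometric matrices of branch-width at most three with entries in $\{0,\pm1\}$.*

By contrast, *all* modes of such a matrix can be enumerated in total polynomial time by [17]. They are the vertices of the polytope obtained by adding the equation $\sum_jx_j=1$, which raises the width by at most one.

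## 4 Vertex Enumeration at Branch-width Two

We first treat cones. Let $C=\{x\ge0:Ax=0\}$ and $e\in\mathcal N$, and suppose that a branch decomposition of width at most two is given. Some edge of it splits $\mathcal N$ into sets $K\ni e$ and $L$ with at most $2n/3$ elements each. Put
$$U=\langle A_K\rangle\cap\langle A_L\rangle,\qquad C_K=\{y\ge0:A_Ky\in U\},\qquad C_L=\{z\ge0:A_Lz\in U\}.$$
Then $\dim U\le2$. The *image* of $y\in C_K$ is $A_Ky$, and the image of $z\in C_L$ is $-A_Lz$. Thus $C$ consists of the pairs $(y,z)$ with equal images. A point of $C_K$ or $C_L$ is *extreme* if it spans an extreme ray of that cone.

**Lemma 2.** *Let $(y,z)\in C$ with $y\ne0$ and $z\ne0$. Then $(y,z)$ is a mode if and only if $y$ and $z$ both have independent support and at least one of them is extreme. A non-zero, non-extreme point of $C_K$ or $C_L$ with independent support lies in the relative interior of a two-dimensional face, whose span is mapped bijectively onto $U$.*

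*Proof.* The minimal face of $y$ spans the space $Y$ of vectors that are supported in $\operatorname{supp}(y)$ and have image in $U$. Define $Z$ in the same way for $z$. If a support is independent, the corresponding space is mapped injectively into $U$. This proves the second statement.

For a mode, both supports are independent. If both are independent, the kernel vectors of $A$ supported in $\operatorname{supp}(y,z)$ correspond to the intersection of the images of $Y$ and $Z$. This intersection is non-zero. It has dimension one unless $\dim Y=\dim Z=2$. ∎

The recursion replaces one side of the separation by at most two vectors of $U$. We use two kinds of smaller instances.

- For $X\subseteq U$ with $|X|\le2$, the instance $K[X]$ has the columns $A_K$ and $-g$ for $g\in X$. Its distinguished column is $e$.
- For $g,h\in U$, the instance $L[g,h]$ has the columns $A_L,g,h$, and $L[g]$ has the columns $A_L,g$. In both, the distinguished column is $g$.

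The *solutions* of an instance are its modes through the distinguished column. Attaching the new columns in place of the removed subtree gives a decomposition of width at most two, because they lie in the span of the removed columns.

**Lemma 3.** *Suppose that the vectors in $X$ are non-zero images of given extreme points of $C_L$. Then the $K$-part $y$ of any solution of $K[X]$ can be completed in polynomial time to an $e$-mode of $C$. At most four solutions have the same $K$-part.*

*Proof.* If the solution uses no new column, take $(y,0)$. Otherwise $y$ has independent support, and its image is also the image of a point of $C_L$.

If $y$ is extreme, take any $z\in C_L$ with this image and with independent support. If $y$ is not extreme, the columns in its support span all of $U$ by Lemma 2. The solution then uses exactly one new column $g$, and we take for $z$ the appropriate multiple of the extreme point with image $g$. Its support is independent, since it is extreme and has non-zero image. In both cases $(y,z)$ is a mode by Lemma 2.

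A mode is determined by its support, and $X$ has at most four subsets. This gives the last statement. ∎

For linearly independent $g,h\in U$, we say that a vector lies *between* $g$ and $h$ if it is a combination of them with two positive coefficients.

**Observation 2.** Let $g,h\in U$ be linearly independent.

1. The solutions of $L[g,h]$ are those of $L[g]$, together with one solution for every extreme ray of $C_L$ whose image lies between $g$ and $h$.
2. Suppose that $g,h$ are the images of the two extreme rays $r,r'$ of a two-dimensional face of $C_K$, and that $r_e>0$. Then the cone of $L[g,h]$ is isomorphic to a face of $C$, and its solutions are $e$-modes of $C$.

For the first statement, note that a point using both $g$ and $h$ has a support whose nullity is the dimension of the minimal face of its $L$-part. For the second, replace the columns $g,h$ by $r,r'$. The second statement also holds for $L[g]$ whenever $g\neq0$ is the image of an extreme point $r$ with $r_e>0$.

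Algorithm 1 receives a bound $N$ and returns $N$ distinct $e$-modes, or all of them if there are fewer. To *solve* a smaller instance means to call the algorithm on it with bound $4N$. The algorithm stops as soon as it has recorded $N$ distinct $e$-modes. Instances with at most nine columns are handled by trying all supports.

**Algorithm 1.**

1. Compute a set $G$ of at most $8n$ non-zero images of extreme points of $C_L$ that generates the image cone of $C_L$.
2. Solve $K[X]$ for all $X\subseteq G$ with $|X|\le2$. Complete the solutions by Lemma 3 and record them.
3. For every extreme $K$-part found in Step 2 that has an image $g\ne0$:
   - solve $L[g]$ and record the resulting $e$-modes;
   - if $\dim U=2$, find on each open side of the line $\mathbb Rg$ an extreme ray of $C_L$ whose image makes the smallest angle with $g$, if that side contains such an image.

   Let $G'$ be the set of all images found in this way.
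4. Solve $K[\{w\}]$ for all $w\in G\cup G'$. Complete the solutions by Lemma 3 and record them.
5. For every non-extreme $K$-part found in Step 4, let $r,r'$ span its minimal face, with $r_e>0$, and let $g,h$ be their images. Solve $L[g,h]$ and record the resulting $e$-modes.

**Proposition 3.** *Algorithm 1 is correct.*

*Proof.* We use induction on $n$. If one of the displayed calls returns $4N$ solutions, then Lemma 3 or Observation 2 yields $N$ distinct $e$-modes. We may therefore assume that the algorithm does not stop early and that these calls return complete lists. We show that every $e$-mode $(y,z)$ is recorded.

First let $r\in C_K$ be any extreme point with $r_e>0$ whose image lies in $\operatorname{cone}(G)$. This image is a positive combination of a linearly independent set $X\subseteq G$. Hence $r$ is the $K$-part of a solution of $K[X]$, and it is found in Step 2. Consequently $(y,z)$ is recorded in Step 2 if $z=0$, and in Step 3 if $z\ne0$ and $y$ is extreme.

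In the remaining case, $z$ is extreme and $y$ lies in the relative interior of a two-dimensional face. Let $r,r'$ span this face, with $r_e>0$, and let $g,h$ be their images. The image $\zeta$ of $z$ lies between $g$ and $h$. We claim that some $w\in G\cup G'$ lies between $g$ and $h$.

If $g\in\operatorname{cone}(G)$, then $r$ is processed in Step 3. The image selected there on the side of $h$ is at least as close to $g$ as $\zeta$ is, which proves the claim.

If $g\notin\operatorname{cone}(G)$, write $\zeta$ as a positive combination of at most two linearly independent vectors of $G$. If neither lay between $g$ and $h$, their cone would contain the entire sector from $g$ to $h$. In particular it would contain $g$, a contradiction.

The point of the face with image $w$ is the $K$-part of a solution of $K[\{w\}]$, and it has the same minimal face as $y$. So Step 5 processes this face and records $(y,z)$. ∎

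**Proposition 4.** *If $A$ is an integer matrix with at most $n$ rows and entries of at most $\ell$ bits, Algorithm 1 runs in time $(n\ell N)^{O(\log^2n)}$.*

*Proof.* By Cramer's rule, a basis of $U$, the extreme rays of $C_K$ and $C_L$, and their images all have integer representatives with $n^{O(1)}\ell$ bits per entry.

For Step 1, identify $U$ with a subspace of $\mathbb R^2$. Intersect the image cone of $C_L$ with each of the four sides of the square $[-1,1]^2$. Linear programming gives the at most eight endpoints of these intersections, together with preimages in $C_L$. These endpoints generate the image cone. Decompose each preimage into at most $n$ extreme points, and let $G$ consist of their non-zero images.

For the search in Step 3, fix $h_0\in U$ on the side in question. Every image on that side is a positive multiple of $h_0+\mu g$ for some $\mu$. We seek the extreme ray with the largest $\mu$, and the values of $\mu$ that occur have $n^{O(1)}\ell$ bits. At this point all solutions of $L[g]$ are known, and their number $N_g$ is less than $N$. Call the algorithm on $L[g,h_0+\mu g]$ with bound $N_g+1$. By Observation 2, this call finds an extreme ray with parameter greater than $\mu$ whenever one exists. Binary search therefore succeeds with $n^{O(1)}\ell$ calls, on numbers of that many bits.

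All other operations are linear algebra or linear programming. So one invocation makes $(n\ell N)^{O(1)}$ calls and does a polynomial amount of other work. Each call has at most $2n/3+2\le 8n/9$ columns and a bound of at most $4N$. After deleting redundant rows and scaling columns, its entries are integers with $n^{O(1)}\ell$ bits.

The recursion has depth $O(\log n)$. Throughout it, the bounds are at most $n^{O(1)}N$ and the bit lengths are at most $n^{O(\log n)}\ell$. Multiplying over the levels gives the stated time. ∎

It remains to pass from cones to polyhedra. Homogenization could raise the width to three, so we use tangent cones instead.

**Theorem 3.** *If $A$ has branch-width at most two, the vertices of $P=\{x:Ax=b,\ x\ge0\}$ can be enumerated in time $\sigma^{O(\log^2n)}$, where $\sigma$ is the combined size of input and output.*

*Proof.* Find one vertex by linear programming and search the graph of $P$. Let $u$ be a vertex with support $B$. The edges at $u$ correspond to the extreme rays of
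$$T=\{v\in\ker A: v_j\ge0\text{ for } j\notin B\}.$$
An edge is bounded exactly if its direction has $v_e<0$ for some $e\in B$.

For each $e\in B$, contract the columns in $B\setminus\{e\}$, that is, project along their span and remove them. Then negate column $e$. The resulting matrix has branch-width at most two. Since $B$ is independent, its cone is isomorphic to $T\cap\{v_e\le0\}$. Its $e$-modes are the extreme rays of $T$ with $v_e<0$.

These rays lead to distinct neighbours of $u$, so there are fewer than $\sigma$ of them. We list them with Algorithm 1, doubling $N$ until fewer than $N$ are returned. ∎

Running this algorithm with a clock, as in the proof of Theorem 2, decides ANOTHER VERTEX at branch-width two in quasi-polynomial time.

**Corollary 2.** *Unless every problem in NP can be solved in quasi-polynomial time, ANOTHER VERTEX for matrices of branch-width at most $k$ is NP-hard if and only if $k\ge3$.*

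## 5 Diameter

To connect two vertices, we split the columns into pieces. The contribution of each piece to the right-hand side is moved along a straight line. This leads to walks with a moving right-hand side.

We call a non-negative vector *basic* if its support is independent.

**Definition 2 (walk).** Let $u,v$ be basic vectors supported in $S\subseteq\mathcal N$. A *walk in $S$* from $u$ to $v$ is a sequence $(t_0,x^0),\dots,(t_r,x^r)$ with $0=t_0\le\dots\le t_r=1$, $x^0=u$ and $x^r=v$. Every $x^i$ is basic, is supported in $S$, and satisfies $Ax^i=(1-t_i)Au+t_iAv$. Each step is of one of two kinds:

- a *pivot*, where $t_i=t_{i+1}$ and $\operatorname{supp}(x^i)\cup\operatorname{supp}(x^{i+1})$ has nullity at most one;
- a *slide*, where $t_i<t_{i+1}$ and this union is independent.

The *length* of the walk is $r$.

By rescaling time, we also use walks on other intervals. A slide can be interrupted at any time, since all points of its segment are basic. If $Au=Av=b$, slides do not move, so a walk yields a path of at most the same length in the graph of $P$.

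The next lemma extends Theorem 1 to walks. It uses the covering argument of Larman [12] and Barnette [3], with time in place of graph distance.

**Lemma 4.** *If $\operatorname{null}(S)\le D$, any two basic vectors supported in $S$ are joined by a walk in $S$ of length at most $3^{D+2}n$.*

*Proof.* Let $P_t$ be the polyhedron of non-negative vectors supported in $S$ that have the right-hand side of time $t$. Call $j\in S$ *active at $t$* if $\operatorname{null}(S\setminus\{j\})<\operatorname{null}(S)$ and some point of $P_t$ has $x_j=0$. The times at which $j$ is active form a closed, possibly empty, interval. A variable that defines a facet of $P_t$ is not constant on $P_t$, so it is active at $t$.

We prove the following by induction on $D$. If at most $m\ge1$ variables are active at some time, there is a walk of length at most $f(D)m$, where
$$f(D)=9\cdot3^D-8\cdot2^D.$$

If $S$ is independent, one step suffices. Otherwise some variable is active at every time: extend the support of a vertex of $P_t$ to a basis of $S$ and take an element outside it.

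Partition the time interval into as few closed subintervals $I_1,\dots,I_q$ as possible such that some variable $j_i$ is active throughout $I_i$. No variable is active in four of them, since it would then be active throughout two consecutive ones, which could be merged. If $m_i$ variables are active somewhere in $I_i$, we thus have $\sum_im_i\le3m$.

At the start of $I_i$, pivot to a vertex with $x_{j_i}=0$. This takes at most $2^Dm_i$ steps by Theorem 1. Then cross $I_i$ by a walk in $S\setminus\{j_i\}$. This set has smaller nullity, and its active variables are also active for $S$. So $f(D-1)m_i$ steps suffice. At the final time, pivot to the prescribed endpoint. The total length is at most
$$3m\big(2^D+f(D-1)\big)+2^Dm=f(D)m.\qquad∎$$

From now on $A$ has branch-width at most $k$, where $k\ge1$. Root a decomposition by subdividing an edge, and let $K(a)$ be the set of leaves below node $a$. For $X\subseteq K(a)$ and $Y\subseteq\mathcal N\setminus K(a)$ we have
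$$\operatorname{null}(X\cup Y)=\operatorname{null}(X)+\operatorname{null}(Y)+\dim\big(\langle A_X\rangle\cap\langle A_Y\rangle\big)\le\operatorname{null}(X)+\operatorname{null}(Y)+k.\tag{7}$$

**Lemma 5.** *Let $d,j\ge1$ be integers and let $\operatorname{null}(S)\le d$. Then $S$ has a partition into at most $j+1$ pieces $S_i$, each of nullity at most $2d/j+k$, such that every $X\subseteq S$ satisfies*
$$\operatorname{null}(X)\le jk+\sum_i\operatorname{null}(X\cap S_i).\tag{8}$$

*Proof.* Let $h=\lceil d/j\rceil$, and let $R$ be the part of $S$ not yet assigned to a piece. While $\operatorname{null}(R)\ge h$, choose a lowest node $a$ with $\operatorname{null}(R\cap K(a))\ge h$, and remove $R\cap K(a)$ as the next piece.

If $a$ is a leaf, this piece has nullity at most one. Otherwise its nullity is at most $2(h-1)+k$, by (7) and the choice of $a$. Nullity is superadditive on disjoint sets, so at most $d/h\le j$ pieces are removed. The remainder is the last piece and has nullity at most $h-1$.

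Each removed piece lies in a set $K(a)$ that is disjoint from all later pieces. Applying (7) once for every removed piece gives (8). ∎

Let $W(d)$ be the least number such that, for every $S$ of nullity at most $d$, any two basic vectors supported in $S$ are joined by a walk in $S$ of length at most $W(d)$.

**Proposition 5.** *For all integers $d,j\ge1$,*
$$W(d)\le (j+1)\,3^{jk+3}\,n\cdot W\big(\lfloor 2d/j\rfloor+k\big).$$

*Proof.* Let $u,v$ be basic and supported in $S$, and partition $S$ by Lemma 5. The restrictions of $u$ and $v$ to a piece are basic. Join them by a walk in that piece of length at most $W'=W(\lfloor2d/j\rfloor+k)$.

Run these walks on a common clock. If some piece has a pivot pending at the current time, perform it. Otherwise let all pieces slide until one of them completes its slide. Adding up the pieces gives a sequence $(t_0,y^0),\dots,(t_r,y^r)$ with $r\le(j+1)W'$, $y^0=u$, $y^r=v$, and
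$$y^i\ge0,\qquad Ay^i=(1-t_i)Au+t_iAv.$$

Let $X_i=\operatorname{supp}(y^i)\cup\operatorname{supp}(y^{i+1})$. Its intersection with every piece is independent, except for at most one piece, where the nullity is one. By (8), $\operatorname{null}(X_i)\le jk+1$.

For each $i$ choose a basic vector $x^i$ with $Ax^i=Ay^i$ and $\operatorname{supp}(x^i)\subseteq\operatorname{supp}(y^i)$. Necessarily $x^0=u$ and $x^r=v$. Lemma 4 joins $x^i$ to $x^{i+1}$ within $X_i$, during the interval $[t_i,t_{i+1}]$, in at most $3^{jk+3}n$ steps. If $t_i=t_{i+1}$, the slides of this walk do not move and can be omitted. Concatenating these walks proves the proposition. ∎

**Theorem 4.** *Let $P=\{x:Ax=b,\ x\ge0\}$ have $n$ variables and dimension $d\ge1$, and let $A$ have branch-width at most $k$, where $k\ge1$. If $j=\lfloor(\log n)/k\rfloor$ is at least $8$, then the diameter of $P$ is at most*
$$n^{\,8+4\log d/\log(j/3)}.$$
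*In particular, for fixed $k$ the diameter is $n^{O(1+\log d/\log\log n)}$.*

*Proof.* The union of the supports of the points of $P$ has nullity $d$. So the diameter is at most $W(d)$.

We have $n\ge256$, $3^{jk}\le n^2$ and $27(j+1)\le n$. For $D\le jk$, Lemma 4 therefore gives $W(D)\le n^4$. For $D>jk$ we have $2D/j+k\le3D/j$, and Proposition 5 gives
$$W(D)\le n^4\,W(\lfloor3D/j\rfloor).$$
Starting from $d$, at most $\lceil\log d/\log(j/3)\rceil$ applications of this inequality reach the first case. ∎

## 6 Conclusion

Bounded branch-width separates polytopes from unbounded polyhedra. Vertex enumeration takes total polynomial time for polytopes of any fixed width [17]. For unbounded polyhedra it is hard from width three on, and it takes total quasi-polynomial time below that. For metabolic networks of width three, the modes through one reaction cannot be listed in time polynomial in their number unless P = NP, although the set of all modes can.

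We do not know whether Theorem 3 can be improved to total polynomial time. Our recursion loses a polynomial factor at each level, partly because different calls list the same partial solutions again.

Whether bounded branch-width implies polynomial diameter also remains open. Theorem 4 gives a polynomial bound when the dimension is polylogarithmic in $n$. The obstacle in higher dimension is the factor $n$ in Proposition 5. A facet that bounds many of the low-dimensional faces along a walk is paid for each time it does so.

Finally, the polyhedra of Section 3 keep their complexity in their extreme directions. Truncating them turns unbounded edges into vertices, so the reduction gives no hardness result for polytopes.

## References

[1] V. Acuña, A. Marchetti-Spaccamela, M.-F. Sagot, and L. Stougie. A note on the complexity of finding and enumerating elementary modes. *BioSystems* 99, 2010.

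[2] D. Avis and K. Fukuda. A pivoting algorithm for convex hulls and vertex enumeration of arrangements and polyhedra. *Discrete Comput. Geom.* 8, 1992.

[3] D. Barnette. An upper bound for the diameter of a polytope. *Discrete Math.* 10, 1974.

[4] S. Borgwardt, W. Grewe, and J. Lee. On the diameter of a 2-sum of polyhedra. Preprint, 2023.

[5] E. Boros, K. Elbassioni, V. Gurvich, and H. R. Tiwary. Characterization of the vertices and extreme directions of the negative cycles polyhedron and hardness of generating vertices of 0/1-polyhedra. arXiv:0801.3790, 2008.

[6] S. J. Chung. NP-completeness of the linear complementarity problem. *J. Optim. Theory Appl.* 60, 1989.

[7] M. E. Dyer. The complexity of vertex enumeration methods. *Math. Oper. Res.* 8, 1983.

[8] F. Eisenbrand, N. Hähnle, A. Razborov, and T. Rothvoß. Diameter of polyhedra: limits of abstraction. *Math. Oper. Res.* 35, 2010.

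[9] G. Kalai and D. J. Kleitman. A quasi-polynomial bound for the diameter of graphs of polyhedra. *Bull. Amer. Math. Soc.* 26, 1992.

[10] R. M. Karp. Reducibility among combinatorial problems. In *Complexity of Computer Computations*, Plenum, 1972.

[11] L. Khachiyan, E. Boros, K. Borys, K. Elbassioni, and V. Gurvich. Generating all vertices of a polyhedron is hard. *Discrete Comput. Geom.* 39, 2008.

[12] D. G. Larman. Paths on polytopes. *Proc. London Math. Soc.* (3) 20, 1970.

[13] O. L. Mangasarian and T.-H. Shiau. A variable-complexity norm maximization problem. *SIAM J. Algebraic Discrete Methods* 7, 1986.

[14] B. Natura. Circuit diameter of polyhedra is strongly polynomial. arXiv:2602.06958, 2026.

[15] S. Oum and P. Seymour. Testing branch-width. *J. Combin. Theory Ser. B* 97, 2007.

[16] J. Oxley. *Matroid Theory*, second edition. Oxford University Press, 2011.

[17] A. C. Reimers and L. Stougie. Polynomial time vertex enumeration of convex polytopes of bounded branch-width. arXiv:1404.5584, 2014.

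[18] A. Schrijver. *Theory of Linear and Integer Programming*. Wiley, 1986.

[19] M. J. Todd. An improved Kalai–Kleitman bound for the diameter of a polyhedron. *SIAM J. Discrete Math.* 28, 2014.
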